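\documentclass[11pt]{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{hyperref}

\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\He}{\mathbb H}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Ht}{\widetilde{\mathcal H}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Holomorphic extensions of Poisson integrals]
{Holomorphic extensions of Poisson integrals\\ on $NA$ groups: an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $N$ be a Euclidean space or an $H$-type group and let $S=NA$ be its solvable extension. Roncal and Thangavelu characterised the eigenfunctions of the Laplace-Beltrami operator on $S$ which are Poisson integrals of square integrable functions in terms of holomorphic extensions to tube domains. We give a short proof of their characterisation which treats all these groups at once. It rests on Young's inequality, the mean value inequality and the maximum principle applied to one explicit barrier. Neither spectral theory nor the Helgason conjecture is needed.
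\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A harmonic function on the upper half-plane is the Poisson integral of an $L^2$ function exactly when its $L^2$ norms on horizontal lines are bounded. Each of its restrictions to these lines then continues holomorphically to a strip, whose width is proportional to the height of the line. Both phenomena have counterparts on a Riemannian symmetric space of noncompact type. By the solution of the Helgason conjecture \cite{KKMOOT}, joint eigenfunctions of the invariant differential operators are Poisson integrals of hyperfunctions. By a theorem of Kr\"otz and Schlichtkrull \cite{KS}, eigenfunctions of the Laplace-Beltrami operator continue to the complex crown. For the geometry of the crown see Kr\"otz and Opdam \cite{KO} and, for general $NA$ groups, Camporesi and Kr\"otz \cite{CK}.

In \cite{RT} Roncal and Thangavelu brought the two themes together on the groups $S=NA$, where $N$ is $\R^n$ or an $H$-type group. They showed that an eigenfunction $W(h,a)$ is the Poisson integral of a function in a weighted $L^2$ space if and only if the functions $W(\cdot,a)$ continue to tubes in the complexification of $N$, with a prescribed growth of their Bergman norms. They deduce this from the corresponding statement for the extension problem of \cite{CS,FGMT}, and their proofs are spectral. Bessel functions are used on $\R^n$. On the Heisenberg group $\He^n$ the argument involves Gutzmer's formula, asymptotics of Laguerre and confluent hypergeometric functions, and Kummer's equation. Other $H$-type groups are reached through a Radon transform.

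Later Gimperlein, Kr\"otz, Roncal and Thangavelu \cite{GKRT} obtained a theorem of this kind for symmetric spaces of any rank. They estimate the Poisson integral by the $L^1$ norms of the complexified kernel, and in the converse direction they pass from the tube back to $N$ by the Bergman inequality. We borrow both ideas. In \cite{GKRT} the continuation of the kernel comes from the theory of the crown and the converse relies on the Helgason conjecture, so that nonsymmetric $NA$ groups are not covered.

The purpose of this paper is to prove the characterisations of \cite{RT} with none of these tools. The kernel is continued by factoring its denominator into two terms of positive real part (Lemma~\ref{lem:kernel}). The converse is reduced to a uniqueness statement for bounded solutions, which follows by comparison with $|x|^2+|t|^2+C\rho^\alpha$ on a fixed box and a dilation (Lemma~\ref{lem:unique}). The resulting description of $L^2$-bounded solutions, Proposition~\ref{prop:fatou}, is not new as a statement. For $H$-type groups it is a case of \cite[Theorem 1.1]{RT0}, where it is derived from representation theorems for eigenfunctions on $S$. Such theorems go back to Damek's work \cite{D1} on bounded harmonic functions. Our proof follows the classical pattern for the half-space, namely weak compactness and a maximum principle, see \cite[Chapter II]{SW}; for maximum principles on $NA$ groups see also \cite{D3}.

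The argument works for every value $s>0$ of the parameter. On $\He^n$ it gives all tubes of relative radius $\gamma<5^{-1/4}$, whereas \cite[Theorem 3.11]{RT} assumes $s\le 1/2$ and $\gamma\le\sqrt2-1$. For a general $H$-type group it gives a characterisation on the complexification of $N$ itself, as well as the one through the Radon transform. One weight in \cite{RT} has to be corrected, see Remark~\ref{rem:weight}. The exact norm identities at a fixed height, which serve as tools in \cite{RT}, are neither used nor reproved here.

The paper is organised as follows. Section~\ref{sec:ext} contains the main argument and ends with Theorem~\ref{thm:main} on the extension problem. In Section~\ref{sec:real} we treat the real hyperbolic space (Theorems~\ref{thm:extR} and \ref{thm:eigR}), and in Section~\ref{sec:complex} the complex hyperbolic spaces (Theorem~\ref{thm:eig}). The statements for $H$-type groups which involve the Radon transform are Theorems~\ref{thm:extH} and \ref{thm:eigH} in Section~\ref{sec:H}.

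\section{Solutions of the extension problem}
\label{sec:ext}

In this section we characterise the solutions of the extension problem with $L^2$ initial data, simultaneously for $\R^d$ and for all $H$-type groups.

\subsection{The group $N$ and its tube domains}

Let $d\ge1$, $m\ge0$, and let $N=\R^d\times\R^m$ with the group law
$$
(x,t)(x',t')=\big(x+x',\,t+t'+\tfrac12[x,x']\big).
$$
Here $[\cdot,\cdot]$ is a skew-symmetric bilinear map into $\R^m$, and we assume that the maps $J_\omega$ defined by $J_\omega x\cdot x'=\omega\cdot[x,x']$ satisfy $J_\omega^2=-|\omega|^2I$ for $\omega\in\R^m$. In particular $|[x,x']|\le|x||x'|$. Thus $N$ is an $H$-type group when $m\ge1$. When $m=0$ it is $\R^d$, and all terms in $t$ are to be omitted.

The dilations, the homogeneous dimension and the norm of $h=(x,t)$ are
$$
\delta_rh=(rx,r^2t),\qquad Q=d+2m,\qquad |h|=(|x|^4+16|t|^2)^{1/4}.
$$
Lebesgue measure is left and right invariant, and convolution is given by
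$$
f*k(g)=\int_Nf(h)k(h^{-1}g)\,dh=\int_Nf(gh^{-1})k(h)\,dh.
$$
By Minkowski's inequality we have Young's inequality $\|f*k\|_2\le\|f\|_2\|k\|_1$. If $k\in L^1(N)$ has integral one and $k_r=r^{-Q}k\circ\delta_{1/r}$, then $f*k_r$ and $k_r*f$ tend to $f$ in $L^2(N)$ as $r\to0$, by the continuity of translations. The vector fields $X_j=\partial_{x_j}+\frac12[x,e_j]\cdot\nabla_t$ are left invariant, and the sublaplacian $\mathcal L=-\sum_jX_j^2$ satisfies
\begin{equation}
\label{eq:sub}
-\mathcal L=\Delta_x+\tfrac14|x|^2\Delta_t+\sum_{k=1}^m(J_{e_k}x\cdot\nabla_x)\,\partial_{t_k}.
\end{equation}
The last sum annihilates functions which are radial in $x$.

The complexification $N_\C=\C^d\times\C^m$ carries the same group law. Its points are written $p=(z,\zeta)$, and dot products are extended bilinearly. For $h=(x,t)$ and $b=(y,\eta)$ in $N$ we have
$$
h\cdot ib=\big(x+iy,\ t+i\eta+\tfrac i2[x,y]\big).
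$$
Hence $(h,b)\mapsto h\cdot ib$ is a diffeomorphism of $N\times N$ onto $N_\C$, and Lebesgue measure on $N_\C$ is $dp=dh\,db$. The tubes
$$
\Omega_r=\{h\cdot ib:\ h\in N,\ |b|<r\}=\delta_r\Omega_1
$$
are connected and invariant under left translation by $N$. A holomorphic function on $\Omega_r$ is determined by its restriction to $N$, and we use the same letter for both. Following \cite{RT}, we let $\Ht(\Omega_r)$ be the closure in $L^2(\Omega_r)$ of the entire functions which belong to $L^2(\Omega_r)$. Its elements are holomorphic on $\Omega_r$.

\begin{lem}
\label{lem:mean}
Every holomorphic function $F$ on $\Omega_r$ satisfies
$$
\int_N|F(h)|^2\,dh\le Cr^{-Q}\int_{\Omega_r}|F(p)|^2\,dp,
$$
where $C$ depends only on $N$.
\end{lem}

\begin{proof}
By dilation we may take $r=1$. The open set $\{g\cdot ib:|g|<1,\ |b|<1\}$ contains a Euclidean ball centred at the origin. The mean value inequality for $p\mapsto F(hp)$ on this ball gives
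$$
|F(h)|^2\le C\int_{|g|<1}\int_{|b|<1}|F(hg\cdot ib)|^2\,db\,dg.
$$
Integrate in $h$ and use the right invariance of $dh$.
\end{proof}

\subsection{The generalised Poisson kernel}

Fix $s>0$ and let
$$
E=-\mathcal L+\partial_\rho^2+\frac{1-2s}{\rho}\,\partial_\rho+\frac14\rho^2\Delta_t.
$$
By a \emph{solution} we mean a $C^2$ function $U$ on $N\times(0,\infty)$ with $EU=0$, and we write $U_\rho=U(\cdot,\rho)$. No behaviour at $\rho=0$ is presupposed. If $U$ is a solution, so are $U(gh,\rho)$ and $U(\delta_rh,r\rho)$ for fixed $g\in N$ and $r>0$.

The generalised Poisson kernel (see \cite{D2,RT0}) is
$$
P_\rho(x,t)=c\,\rho^{2s}\big((\rho^2+|x|^2)^2+16|t|^2\big)^{-\nu},\qquad \nu=\frac{Q+2s}{4}.
$$
We have $P_\rho=\rho^{-Q}P_1\circ\delta_{1/\rho}$ and $P_1(h)\asymp(1+|h|)^{-Q-2s}$. Thus $P_1\in L^1\cap L^2(N)$, and we choose $c$ so that its integral is one. Up to a constant, $P_\rho$ is the kernel $\rho^{2s}\Phi^N_{s,\rho}$ of \cite{RT}.

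\begin{lem}
\label{lem:sol}
For $f\in L^2(N)$ the function $U_\rho=f*P_\rho$ is a solution. Moreover $\|U_\rho\|_2\le\|f\|_2$, and $U_\rho\to f$ in $L^2(N)$ as $\rho\to0$.
\end{lem}

\begin{proof}
If $F$ is a function of $v=\rho^2+|x|^2$ and $t$, then \eqref{eq:sub} gives
$$
E(\rho^{2s}F)=4v\rho^{2s}\Big(\partial_v^2+\frac{d/2+s+1}{v}\,\partial_v+\frac1{16}\Delta_t\Big)F.
$$
On functions of $r=(v^2+16|t|^2)^{1/2}$ the operator in brackets acts as $\partial_r^2+(2\nu+1)r^{-1}\partial_r$, which annihilates $r^{-2\nu}$. Hence the kernel is a solution, and so are its left translates. Each derivative of $P_\rho(h^{-1}g)$ in $(g,\rho)$ is $O((1+|h|)^{-Q-2s})$, locally uniformly in $(g,\rho)$, so we may differentiate $f*P_\rho$ under the integral sign. The other assertions are the properties of convolution recalled above.
\end{proof}

We next continue the kernel to a tube. Consider the polynomials
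$$
q(p)=(z\cdot z)^2+16\,\zeta\cdot\zeta,\qquad G(p)=(1+z\cdot z)^2+16\,\zeta\cdot\zeta,
$$
so that $q(h)=|h|^4$ and $P_1=c\,G^{-\nu}$ on $N$. When $p$ stays in a compact subset of $N_\C$ and $h=(x,t)\in N$, both $hp$ and $ph$ have the form $(x+O(1),\,t+O(1+|h|))$. Consequently
\begin{equation}
\label{eq:poly}
G(hp)=|h|^4+O\big((1+|h|)^3\big),\qquad q(ph)=|h|^4+O\big((1+|h|)^3\big).
\end{equation}
Put $\gamma_N=1$ if $m=0$, and $\gamma_N=5^{-1/4}$ if $m\ge1$.

\begin{lem}
\label{lem:kernel}
The kernel $P_1$ extends holomorphically to $\Omega_{\gamma_N}$. For every compact set $K\subset\Omega_{\gamma_N}$,
\begin{equation}
\label{eq:kernel}
|P_1(hp)|\le C_K(1+|h|)^{-Q-2s},\qquad h\in N,\quad p\in K.
\end{equation}
\end{lem}

\begin{proof}
Let $p=(z,\zeta)=(x,t)\cdot ib$ with $b=(y,\eta)$ and $|b|<\gamma_N$. Choose $\tau\in\C$ with $\tau^2=\zeta\cdot\zeta$. Then
$$
G(p)=(1+z\cdot z+4i\tau)(1+z\cdot z-4i\tau).
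$$
Since $2(\Im\tau)^2=|\zeta\cdot\zeta|-\Re(\zeta\cdot\zeta)\le2|\Im\zeta|^2$, each factor has real part at least $1+|x|^2-|y|^2-4|\Im\zeta|$. This is positive when $m=0$. When $m\ge1$ we have $4|\Im\zeta|\le4|\eta|+2|x||y|$, so it is at least
$$
1+(|x|-|y|)^2-2|y|^2-4|\eta|\ \ge\ 1-\sqrt5\,|b|^2>0
$$
by the Cauchy-Schwarz inequality. Thus $G$ omits $(-\infty,0]$ on $\Omega_{\gamma_N}$, and the principal branch of $c\,G^{-\nu}$ is the required extension.

Finally, $|G(hp)|\ge c_K(1+|h|)^4$ for $h\in N$ and $p\in K$. For large $|h|$ this follows from \eqref{eq:poly}. For bounded $|h|$ it follows by compactness, since $hp\in\Omega_{\gamma_N}$.
\end{proof}

\subsection{Holomorphic properties of solutions}

For $|b|<\gamma_N$ we define
$$
M(b)=\int_N|P_1(h\cdot ib)|\,dh.
$$
By \eqref{eq:kernel}, $M$ is bounded on $\{|b|\le\gamma\}$ for every $\gamma<\gamma_N$.

\begin{prop}
\label{prop:direct}
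Let $f\in L^2(N)$ and $U_\rho=f*P_\rho$. Then $U_\rho$ extends holomorphically to $\Omega_{\gamma_N\rho}$, and
\begin{equation}
\label{eq:young}
\int_N|U_\rho(g\cdot i\delta_\rho b)|^2\,dg\le M(b)^2\|f\|_2^2,\qquad |b|<\gamma_N.
\end{equation}
For $0<\gamma<\gamma_N$ we have $U_\rho\in\Ht(\Omega_{\gamma\rho})$ and
\begin{equation}
\label{eq:direct}
\|U_\rho\|_{L^2(\Omega_{\gamma\rho})}\le C_\gamma\,\rho^{Q/2}\|f\|_2,\qquad\rho>0.
\end{equation}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:kernel} and dilation, the integral
$$
U_\rho(p)=\int_Nf(h)P_\rho(h^{-1}p)\,dh
$$
is dominated locally uniformly in $p\in\Omega_{\gamma_N\rho}$, so it is holomorphic there. The function $g\mapsto U_\rho(g\cdot i\delta_\rho b)$ is the convolution of $f$ with $g\mapsto P_\rho(g\cdot i\delta_\rho b)$, whose $L^1$ norm is $M(b)$. So \eqref{eq:young} is Young's inequality. Integrating it over $|b|<\gamma$ gives \eqref{eq:direct}.

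It remains to approximate $U_\rho$ by entire functions. Let $\phi_\varepsilon=c'\varepsilon^{-Q}e^{-q/\varepsilon^4}$, with $c'$ chosen so that its integral over $N$ is one. By \eqref{eq:poly} the function
$$
F_\varepsilon(p)=\int_N\phi_\varepsilon(ph^{-1})U_\rho(h)\,dh
$$
is entire. On $N$ it equals $\phi_\varepsilon*U_\rho=(\phi_\varepsilon*f)*P_\rho$. Applying \eqref{eq:direct} to $\phi_\varepsilon*f-f$, we see that $F_\varepsilon\to U_\rho$ in $L^2(\Omega_{\gamma\rho})$ as $\varepsilon\to0$.
\end{proof}

\begin{rem}
\label{rem:vector}
Lemma~\ref{lem:mean} and Proposition~\ref{prop:direct} hold, with the same proofs, for functions with values in a separable Hilbert space. This is used only in Section~\ref{sec:H}.
\end{rem}

\subsection{Uniqueness and the characterisation of solutions}

The converse direction depends on the following lemma.

\begin{lem}
\label{lem:unique}
Let $w$ be a bounded solution. If $w(\cdot,\rho_k)\to0$ locally uniformly on $N$ for some sequence $\rho_k\to0$, then $w=0$.
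\end{lem}

\begin{proof}
We may assume that $w$ is real and $|w|\le1$. Let $D=\{(x,t):|x|\le1,\ |t|\le1\}$, let $\alpha=\min(s,1)$, and put
$$
B(x,t,\rho)=|x|^2+|t|^2+C_0\rho^\alpha.
$$
By \eqref{eq:sub},
$$
EB=2d+\tfrac m2(|x|^2+\rho^2)-C_0\,\alpha(2s-\alpha)\rho^{\alpha-2}.
$$
We fix $C_0\ge1$ with $C_0\alpha(2s-\alpha)>2d+m$, so that $EB<0$ on $D\times(0,1]$.

As $E(w-B)>0$, the function $w-B$ has no maximum in the interior of $D\times[\rho_k,1]$. On the top and on the sides of this box $B\ge1\ge w$. On the bottom $w-B\le\max_D|w(\cdot,\rho_k)|$, which tends to $0$. Letting $k\to\infty$, and repeating the argument for $-w$, we obtain
$$
|w|\le B\quad\text{on }D\times(0,1].
$$
For every $r>0$ the function $w(\delta_rh,r\rho)$ satisfies the same assumptions, with the sequence $\rho_k/r$. Hence, for fixed $(h,\rho)$ and all large $r$,
$$
|w(h,\rho)|\le B(\delta_{1/r}h,\rho/r).
$$
The right hand side tends to $0$ as $r\to\infty$.
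\end{proof}

\begin{prop}
\label{prop:fatou}
If $U$ is a solution and $\sup_{\rho>0}\|U_\rho\|_2<\infty$, then $U_\rho=f*P_\rho$ for some $f\in L^2(N)$.
\end{prop}

\begin{proof}
Choose $\rho_k\to0$ such that $U_{\rho_k}$ converges weakly in $L^2(N)$, and call the limit $f$. By Lemma~\ref{lem:sol}, $V_\rho=U_\rho-f*P_\rho$ is a solution which is bounded in $L^2(N)$, and $V_{\rho_k}\to0$ weakly. For $\phi\in C_c(N)$ let
$$
w(g,\rho)=\int_N\phi(h)V_\rho(h^{-1}g)\,dh=\int_N\phi(gh^{-1})V_\rho(h)\,dh.
$$
The first integral shows that $w$ is a solution. The second shows, by the Cauchy-Schwarz inequality, that $w$ is bounded and that the functions $w(\cdot,\rho)$ are equicontinuous. It also shows that $w(\cdot,\rho_k)\to0$ pointwise, and therefore locally uniformly. Lemma~\ref{lem:unique} gives $w=0$. As $\phi$ is arbitrary, $V=0$.
\end{proof}

We can now put the two directions together.

\begin{thm}
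\label{thm:main}
Let $s>0$ and $0<\gamma<\gamma_N$. For a solution $U$ the following are equivalent.
\begin{enumerate}
\item[(i)] $U_\rho=f*P_\rho$ for some $f\in L^2(N)$.
\item[(ii)] Each $U_\rho$ extends to an element of $\Ht(\Omega_{\gamma\rho})$, and
$$
\sup_{\rho>0}\rho^{-Q/2}\|U_\rho\|_{L^2(\Omega_{\gamma\rho})}<\infty.
$$
\item[(iii)] There is $\gamma'>0$ such that each $U_\rho$ extends holomorphically to $\Omega_{\gamma'\rho}$ and
$$
\sup_{\rho>0}\rho^{-Q/2}\|U_\rho\|_{L^2(\Omega_{\gamma'\rho})}<\infty.
$$
\end{enumerate}
In this case $f$ is the $L^2$ limit of $U_\rho$ as $\rho\to0$, and the supremum in {\rm(ii)} is comparable to $\|f\|_2$.
\end{thm}

\begin{proof}
Proposition~\ref{prop:direct} shows that (i) implies (ii), and clearly (ii) implies (iii). If (iii) holds, then $\sup_\rho\|U_\rho\|_2<\infty$ by Lemma~\ref{lem:mean}, and Proposition~\ref{prop:fatou} gives (i). Finally $U_\rho\to f$ by Lemma~\ref{lem:sol}, so the comparison of norms follows from \eqref{eq:direct} and Lemma~\ref{lem:mean}.
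\end{proof}

\section{Eigenfunctions on the real hyperbolic space}
\label{sec:real}

Here $N=\R^n$ and $\Omega_\rho=\{x+iy:|y|<\rho\}$. We put $\sigma=2s$; this is the parameter called $s$ in \cite[Section 2]{RT}. The theorems of that section concern the whole tube $\Omega_\rho$ and the space $\mathcal B_\sigma(\Omega_\rho)$ of holomorphic functions with
$$
\|F\|_{\mathcal B_\sigma(\Omega_\rho)}^2=\rho^{-n}\int_{\Omega_\rho}|F(x+iy)|^2\Big(1-\frac{|y|^2}{\rho^2}\Big)^{\sigma-1}dx\,dy<\infty.
$$
To reach the edge of the tube we need a bound for $M(y)$ as $|y|\to1$. A rough one is enough; compare \cite{GKRT}. The following is \cite[Theorem 2.7]{RT}.

\begin{thm}
\label{thm:extR}
Let $\sigma>0$ and let $u$ satisfy $\big(\Delta+\partial_\rho^2+\frac{1-\sigma}{\rho}\partial_\rho\big)u=0$ on $\R^n\times(0,\infty)$. Then $u_\rho=f*P_\rho$ for some $f\in L^2(\R^n)$ if and only if each $u_\rho$ extends to an element of $\mathcal B_\sigma(\Omega_\rho)$ and $\sup_{\rho>0}\|u_\rho\|_{\mathcal B_\sigma(\Omega_\rho)}<\infty$.
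\end{thm}

\begin{proof}
On $\Omega_{\rho/2}$ the weight is bounded below by a positive constant independent of $\rho$. So the condition is sufficient, by Theorem~\ref{thm:main} with $\gamma'=1/2$.

For the necessity fix $0<\theta<\min(\sigma,1/2)$. Let $z=x+iy$ with $0<|y|<1$, and put $\varepsilon=1-|y|^2$. Looking at real and imaginary parts, we see that $|1+z\cdot z|$ is at least $\varepsilon+|x|^2$ and at least $|x\cdot y|$. Hence
$$
|P_1(z)|=c\,|1+z\cdot z|^{-\frac{n+\sigma}2}\le c\,|x\cdot y|^{-\theta}(\varepsilon+|x|^2)^{\theta-\frac{n+\sigma}2}.
$$
After a rotation and the substitution $x\mapsto\sqrt\varepsilon\,x$ this gives
$$
M(y)\le c\,|y|^{-\theta}\varepsilon^{\frac{\theta-\sigma}2}\int_{\R^n}|x_1|^{-\theta}(1+|x|^2)^{\theta-\frac{n+\sigma}2}\,dx,
$$
and the integral converges because $\theta<1$ and $\theta<\sigma$. By \eqref{eq:young},
$$
\|u_\rho\|_{\mathcal B_\sigma(\Omega_\rho)}^2\le C\|f\|_2^2\int_{|y|<1}|y|^{-2\theta}(1-|y|^2)^{\theta-1}\,dy,
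$$
which is finite since $0<\theta<1/2$.
\end{proof}

The Laplace-Beltrami operator of the real hyperbolic space $\mathbf H=\R^n\times(0,\infty)$ is $\Delta_{\mathbf H}=\rho^2\Delta+(\rho\partial_\rho)^2-n\rho\partial_\rho$. Omitting a normalising constant, the Poisson transform is
$$
\mathcal P_{i\sigma}f(x,\rho)=\int_{\R^n}\Big(\frac{\rho}{\rho^2+|x-x'|^2}\Big)^{\frac{n+\sigma}2}(1+|x'|^2)^{-\frac{n-\sigma}2}f(x')\,dx'.
$$
As a corollary we obtain \cite[Theorem 2.8]{RT}.

\begin{thm}
\label{thm:eigR}
Let $\sigma>0$ and $\Delta_{\mathbf H}w=-\frac14(n^2-\sigma^2)w$. Then $w=\mathcal P_{i\sigma}f$ for some $f\in L^2(\R^n,(1+|x|^2)^{-n+\sigma}dx)$ if and only if each $w(\cdot,\rho)$ extends to an element of $\mathcal B_\sigma(\Omega_\rho)$ and
$$
\|w(\cdot,\rho)\|_{\mathcal B_\sigma(\Omega_\rho)}\le C\rho^{(n-\sigma)/2},\qquad\rho>0.
$$
\end{thm}

\begin{proof}
Write $w=\rho^{(n-\sigma)/2}u$. Then
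$$
\big(\Delta_{\mathbf H}+\tfrac14(n^2-\sigma^2)\big)w=\rho^{(n-\sigma)/2+2}Eu,
$$
so $u$ is a solution. Moreover $w=\mathcal P_{i\sigma}f$ means that $u_\rho=f_0*P_\rho$, where $f_0=c^{-1}(1+|x|^2)^{-(n-\sigma)/2}f$. Now apply Theorem~\ref{thm:extR}.
\end{proof}

\section{Eigenfunctions on complex hyperbolic spaces}
\label{sec:complex}

The Heisenberg group $\He^n$ is the case $d=2n$, $m=1$, with $[(x,u),(y,v)]=u\cdot y-v\cdot x$. Its tube $\Omega_r$ consists of the points $(x+iy,u+iv,\xi+i\eta)$ with
$$
(|y|^2+|v|^2)^2+16\big(\eta-\tfrac12(u\cdot y-v\cdot x)\big)^2<r^4,
$$
and is the domain used in \cite{RT}. Thus Theorem~\ref{thm:main} contains \cite[Theorems 3.11 and 3.15]{RT}. We now pass to eigenfunctions. Since it costs nothing, we allow $N$ to be any $H$-type group; the complex hyperbolic spaces correspond to $N=\He^n$.

On $S=NA=N\times(0,\infty)$ the Laplace-Beltrami operator is
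$$
\Delta_S=-a\mathcal L+a^2\Delta_t+(a\partial_a)^2-\tfrac Q2\,a\partial_a.
$$
Given $W$ on $S$, define $U$ by
\begin{equation}
\label{eq:WU}
W(h,a)=a^{(Q-2s)/4}\,U(h,\rho),\qquad\rho=2\sqrt a.
\end{equation}
Using $a\partial_a=\frac12\rho\partial_\rho$ we find
$$
\Big(\Delta_S+\frac14\Big(\frac{Q^2}4-s^2\Big)\Big)W=a^{(Q-2s)/4+1}EU.
$$
Hence $W$ is an eigenfunction with eigenvalue $-\frac14(\frac{Q^2}4-s^2)$ exactly when $U$ is a solution. In the notation of \cite{RT}, let
$$
\varphi_{\beta,a}(x,t)=\big((a+\tfrac14|x|^2)^2+|t|^2\big)^{-(Q+2\beta)/4},\qquad
\mathcal P_{is}f(\cdot,a)=a^{(Q+2s)/4}(\varphi_{-s,1}f)*\varphi_{s,a}.
$$
As $a^s\varphi_{s,a}=c_1P_{2\sqrt a}$ for a constant $c_1>0$, we have
\begin{equation}
\label{eq:dict}
W=\mathcal P_{is}f\quad\Longleftrightarrow\quad U_\rho=c_1(\varphi_{-s,1}f)*P_\rho\ \text{ for all }\rho>0.
\end{equation}

\begin{thm}
\label{thm:eig}
Let $s>0$ and $\Delta_SW=-\frac14(\frac{Q^2}4-s^2)W$. Then $W=\mathcal P_{is}f$ for some $f\in L^2(N,\varphi_{-s,1}^2\,dh)$ if and only if there is $\gamma>0$ such that each $W(\cdot,a)$ extends to an element of $\Ht(\Omega_{\gamma\sqrt a})$ and
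$$
\|W(\cdot,a)\|_{L^2(\Omega_{\gamma\sqrt a})}\le Ca^{(Q-s)/2},\qquad a>0.
$$
In this case every $\gamma<2\cdot5^{-1/4}$ will do.
\end{thm}

\begin{proof}
By \eqref{eq:WU} the estimate is equivalent to $\|U_\rho\|_{L^2(\Omega_{\gamma\rho/2})}\le C'\rho^{Q/2}$. The result follows from \eqref{eq:dict} and Theorem~\ref{thm:main}.
\end{proof}

\begin{rem}
\label{rem:weight}
For $N=\He^n$ this is \cite[Theorem 3.16]{RT}, except that the weight is printed there, and in \cite[Theorem 4.3]{RT}, as $\varphi_{0,1}^2$. Since $\varphi_{0,1}\le\varphi_{-s,1}$, the ``if'' part as printed follows from ours. The ``only if'' part needs the weight $\varphi_{-s,1}^2$, which is the one dictated by \eqref{eq:dict}. Indeed, let $f_0=(1+|h|)^{-Q/2}$ and $f=f_0/\varphi_{-s,1}$. Then $\varphi_{0,1}f\asymp(1+|h|)^{-Q/2-2s}$ lies in $L^2(N)$. But $\mathcal P_{is}f(\cdot,1)=f_0*\varphi_{s,1}$ is bounded below by a positive multiple of $f_0$, which is not in $L^2(N)$. By Lemma~\ref{lem:mean} it has no square integrable holomorphic extension to any tube.
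\end{rem}

\section{Extension to $H$-type groups}
\label{sec:H}

Theorems~\ref{thm:main} and \ref{thm:eig} already apply to every $H$-type group. For $m>1$ the results of \cite{RT} are formulated differently, in terms of a partial Radon transform, and we now derive them in that form. Throughout this section $d=2n$, $m>1$, and $\Omega_r\subset\C^{2n+1}$ denotes the tube over $\He^n$.

\subsection{The Radon transform}

For $\omega\in\Sp^{m-1}$ the map $J_\omega$ is an orthogonal complex structure on $\R^{2n}$. The Gram-Schmidt process therefore yields orthogonal maps $O_\omega$, depending measurably on $\omega$, such that $\omega\cdot[O_\omega x,O_\omega x']$ is the bracket of $x$ and $x'$ in $\He^n$. These maps make explicit the identification of $N/\omega^\perp$ with $\He^n$.

Let a hat denote the Fourier transform in the central variable. For $f\in L^1(N)+L^2(N)$ the modified Radon transform $R_\omega f$ is defined on $\He^n$, for almost every $\omega$, by
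$$
\widehat{R_\omega f}(x,\lambda)=|\lambda|^{(m-1)/2}\widehat f(O_\omega x,\lambda\omega),\qquad\lambda\in\R.
$$
For nice $f$ this amounts to integrating over the cosets of $\omega^\perp$ and then applying $|\partial_\xi|^{(m-1)/2}$, as in \cite{RT}. We regard $Rf=(R_\omega f)_\omega$ as a function on $\He^n$ with values in $L^2(\Sp^{m-1})$. Plancherel's theorem in polar coordinates gives
\begin{equation}
\label{eq:planch}
\int_{\Sp^{m-1}}\|R_\omega f\|_{L^2(\He^n)}^2\,d\omega=2(2\pi)^{m-1}\|f\|_{L^2(N)}^2,
\end{equation}
where the two sides are finite or infinite together.

Let $P^{\He}_\rho$ be the kernel of $\He^n$ with the same parameter $s$. We claim that
\begin{equation}
\label{eq:inter}
R_\omega(f*P_\rho)=R_\omega f*P^{\He}_\rho,\qquad f\in L^2(N).
\end{equation}
By scaling, for $v>0$,
$$
\int_{\R^{m-1}}(v+16|t'|^2)^{-\frac{n+m+s}2}\,dt'=C\,v^{-\frac{n+1+s}2}.
$$
So the integral of $P_\rho(O_\omega x,\xi\omega+t')$ over $t'\in\omega^\perp$ is a multiple of $P^{\He}_\rho(x,\xi)$. The multiple is one, because both kernels have integral one. Thus $\widehat{P_\rho}(O_\omega x,\lambda\omega)=\widehat{P^{\He}_\rho}(x,\lambda)$. Now \eqref{eq:inter} follows on taking $\mu=\lambda\omega$ in
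$$
\widehat{f*k}(x,\mu)=\int_{\R^{2n}}\widehat f(x',\mu)\,\widehat k(x-x',\mu)\,e^{-\frac i2\mu\cdot[x',x]}\,dx'
$$
and comparing with the same formula on $\He^n$.

\subsection{Holomorphic extensions of solutions and of eigenfunctions}

The next two theorems are \cite[Theorems 4.2 and 4.3]{RT}, the second with the weight corrected as in Remark~\ref{rem:weight}. In their ``if'' parts it is understood that $U_\rho$ and $W(\cdot,a)$ lie in $L^1(N)+L^2(N)$, so that their Radon transforms are defined.

\begin{thm}
\label{thm:extH}
Let $s>0$ and let $U$ be a solution on $N\times(0,\infty)$. Then $U_\rho=f*P_\rho$ for some $f\in L^2(N)$ if and only if there is $\gamma>0$ such that each $RU_\rho$ extends to an $L^2(\Sp^{m-1})$-valued holomorphic function on $\Omega_{\gamma\rho}$ and
$$
\int_{\Omega_{\gamma\rho}}\int_{\Sp^{m-1}}|R_\omega U_\rho(p)|^2\,d\omega\,dp\le C\rho^{2(n+1)},\qquad\rho>0.
$$
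In this case every $\gamma<5^{-1/4}$ will do, with $C=C_\gamma\|f\|_2^2$.
\end{thm}

\begin{proof}
We use Remark~\ref{rem:vector} on $\He^n$, whose homogeneous dimension is $2(n+1)$. If $U_\rho=f*P_\rho$, then $RU_\rho=Rf*P^{\He}_\rho$ by \eqref{eq:inter}. The extension and the estimate follow from Proposition~\ref{prop:direct} and \eqref{eq:planch}. Conversely, the estimate implies $\sup_\rho\|U_\rho\|_{L^2(N)}<\infty$ by Lemma~\ref{lem:mean} and \eqref{eq:planch}, so Proposition~\ref{prop:fatou} applies on $N$.
\end{proof}

\begin{thm}
\label{thm:eigH}
Let $s>0$ and $\Delta_SW=-\frac14((n+m)^2-s^2)W$. Then $W=\mathcal P_{is}f$ for some $f\in L^2(N,\varphi_{-s,1}^2\,dh)$ if and only if there is $\gamma>0$ such that each $RW(\cdot,a)$ extends to an $L^2(\Sp^{m-1})$-valued holomorphic function on $\Omega_{\gamma\sqrt a}$ and
$$
\int_{\Omega_{\gamma\sqrt a}}\int_{\Sp^{m-1}}|R_\omega W(p,a)|^2\,d\omega\,dp\le Ca^{2n+m+1-s},\qquad a>0.
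$$
\end{thm}

\begin{proof}
Here $Q=2(n+m)$, so \eqref{eq:WU} gives $|R_\omega W(p,a)|^2=a^{n+m-s}|R_\omega U_\rho(p)|^2$, while $\rho^{2(n+1)}=(4a)^{n+1}$. The result follows from \eqref{eq:dict} and Theorem~\ref{thm:extH}.
\end{proof}

\end{document}
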